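# A short proof that shot-noise fields inherit the directionally convex order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Błaszczyszyn and Yogeshwaran showed that integrals of non-negative kernels against directionally convex (dcx) ordered random measures are again dcx ordered. Their proof imports a closure principle for the dcx order under weak convergence. We replace that principle by a one-line observation: on the positive orthant, every dcx function is an increasing function plus a linear one. The full theorem then follows from monotone convergence. We also show that the closure principle is false in dimension two, so the simpler proof repairs a gap as well.

## 1. The theorem

We use the definitions of [1]. Vectors are ordered coordinatewise, "increasing" means non-decreasing, and $e_1,\dots,e_m$ is the standard basis of $\mathbb R^m$.

A Borel function $f:\mathbb R^m\to\mathbb R$ is *directionally convex* (dcx) if

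$$
f(x)+f(y)\le f(p)+f(q)\qquad\text{whenever } p\le x,y\le q \text{ and } x+y=p+q. \tag{1}
$$

It is *directionally concave* (dcv) if $-f$ is dcx. The increasing functions in these classes are called idcx and idcv.

Taking $x=y$ in (1) shows that a dcx function is midpoint convex in each variable. A measurable midpoint convex function on $\mathbb R$ is convex [6]. Hence dcx functions are convex in each variable, and all the functions above are continuous in each variable.

Let $\mathfrak F$ be one of these classes. For random vectors, $X\le_{\mathfrak F}Y$ means that $\mathbf Ef(X)\le \mathbf Ef(Y)$ for every $f\in\mathfrak F$ for which both expectations are finite. Random fields are ordered if all their finite-dimensional marginals are.

Let $\mathbb E$ be a locally compact, second countable Hausdorff space. A random Radon measure $\Lambda$ on $\mathbb E$ is regarded as the field $\{\Lambda(B)\}$ indexed by the bounded (relatively compact) Borel sets. Let $S$ be any set, and let $h:\mathbb E\times S\to[0,\infty]$ be measurable in its first variable. The *shot-noise field* of $\Lambda$ is

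$$
V_\Lambda(y)=\int_{\mathbb E}h(x,y)\,\Lambda(dx),\qquad y\in S.
$$

This field may take the value $+\infty$. An increasing function is evaluated at a point $v\in[0,\infty]^m$ by its monotone extension

$$
f(v)=\sup\{f(u):u\in\mathbb R_+^m,\ u\le v\}. \tag{2}
$$

**Theorem** ([1, Theorem 2.1]).

**(a)** *If $\Lambda_1\le_{idcx}\Lambda_2$, then $\{V_{\Lambda_1}(y)\}_{y\in S}\le_{idcx}\{V_{\Lambda_2}(y)\}_{y\in S}$. The same holds for idcv.*

**(b)** *If $\Lambda_1\le_{dcx}\Lambda_2$ and $\mathbf EV_{\Lambda_j}(y)<\infty$ for all $y\in S$ and $j=1,2$, then $\{V_{\Lambda_1}(y)\}_{y\in S}\le_{dcx}\{V_{\Lambda_2}(y)\}_{y\in S}$.*

## 2. Previous work and what is new

Miyoshi [4] compared one-dimensional marginals of shot noise driven by stationary Cox processes, in the increasing convex order. The general theorem is due to Błaszczyszyn and Yogeshwaran [1]; see also their survey [2, §3.5.2]. I know of no proof other than theirs.

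They approximate $h$ from below by simple functions and obtain (a) by monotone convergence. In (b) the test function need not be monotone. There they pass to the limit using the following principle, which is the second lemma of their appendix and is quoted without proof from Müller and Stoyan [5, Chapter 3].

> **(C)** Suppose that $X^k\le_{dcx}Y^k$ for all $k$, that $X^k\to X$ and $Y^k\to Y$ in distribution, and that $\mathbf EX^k\to \mathbf EX$ and $\mathbf EY^k\to \mathbf EY$. Then $X\le_{dcx}Y$.

The passage to the limit is the only difficulty in (b), and it is left entirely to (C). This note makes two contributions.

1. **A proof without (C).** Inequality (3) below makes the test function increasing. One monotone convergence argument then covers all three orders. It uses no weak convergence, no approximation or smoothing of the test function, and no result about stochastic orders.
2. **A counterexample to (C).** The proof of (b) in [1] therefore cannot be completed by supplying a proof of its lemma. The counterexample is not used in proving the theorem.

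The approximation by simple functions and the argument for (a) are those of [1]. Inequality (3) is a multivariate form of the familiar device of subtracting a supporting line from a convex function of one variable. What is new is its use to make (b) as elementary as (a).

## 3. Proof of the theorem

Fix $y_1,\dots,y_m\in S$, and put

$$
H(x)=(h(x,y_1),\dots,h(x,y_m)),\qquad V_j=\int H\,d\Lambda_j\quad(j=1,2).
$$

Let $f$ belong to the relevant class, with $f(V_1)$ and $f(V_2)$ integrable. We must show that $\mathbf Ef(V_1)\le\mathbf Ef(V_2)$.

**Step 1: make the test function increasing.** In case (a), put $g=f$. In case (b), put

$$
g(x)=f(x)-a\cdot x,\qquad a_i=f(0)-f(-e_i).
$$

Then, for $x\in\mathbb R_+^m$ and $t\ge0$,

$$
f(x+te_i)-f(x)\ \ge\ f(te_i)-f(0)\ \ge\ a_it. \tag{3}
$$

The first inequality is (1) with $p=0$, $y=te_i$ and $q=x+te_i$. The second is the convexity of $s\mapsto f(se_i)$.

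So in both cases $g$ is increasing on $\mathbb R_+^m$ and continuous in each variable. Moreover $g(V_j)$ is integrable, in case (b) because $V_j$ is.

**Step 2: approximate from below.** Choose compact sets $K_k\uparrow\mathbb E$ and define, coordinatewise,

$$
H_k=\mathbf 1_{K_k}\,2^{-k}\lfloor 2^k\min(H,k)\rfloor,\qquad V_j^k=\int H_k\,d\Lambda_j .
$$

Since $H_k\uparrow H$, the finite vectors $V_j^k$ increase to $V_j$.

It follows that $g(V_j^k)\uparrow g(V_j)$. Indeed, suppose that $v^k\in\mathbb R_+^m$ increase to $v\in[0,\infty]^m$. For $u\in\mathbb R^m_+$ with $u\le v$, put $w^k=\min(v^k,u)$, so that $w^k\uparrow u$. Continuity in each variable and monotonicity give

$$
g(u)=\lim_{k_1}\cdots\lim_{k_m}g(w_1^{k_1},\dots,w_m^{k_m})\le\sup_k g(v^k)\le g(v).
$$

Now take the supremum over $u$, as in (2).

Since $g(0)\le g(V_j^k)\le g(V_j)$, each $g(V_j^k)$ is integrable, and monotone convergence gives $\mathbf Eg(V_j^k)\to\mathbf Eg(V_j)$. In case (b) it also gives $\mathbf EV_j^k\to\mathbf EV_j$, which is finite, so we may add back the linear term. In both cases, therefore,

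$$
f(V_j^k)\text{ is integrable}\quad\text{and}\quad \mathbf Ef(V_j^k)\to\mathbf Ef(V_j). \tag{4}
$$

**Step 3: compare the approximations.** Fix $k$ and write $H_k=\sum_{l=1}^n c_l\mathbf 1_{B_l}$, with $c_l\in\mathbb R_+^m$ and disjoint Borel sets $B_l\subset K_k$. Then

$$
V_j^k=L\big(\Lambda_j(B_1),\dots,\Lambda_j(B_n)\big),\qquad\text{where } L(t)=\sum_{l=1}^n t_lc_l .
$$

The map $L$ is linear and order-preserving, so it sends each quadruple $p,x,y,q$ as in (1) to another such quadruple. Hence $f\circ L$ is in the same class as $f$. The hypothesis on $\Lambda_1,\Lambda_2$ gives

$$
\mathbf Ef(V_1^k)\le\mathbf Ef(V_2^k),
$$

both sides being finite by (4). Letting $k\to\infty$ and using (4) completes the proof. ∎

### Remarks

**Monotone closure.** Steps 1 and 2 also prove a valid substitute for (C). If $0\le X^k\uparrow X$ and $0\le Y^k\uparrow Y$ almost surely, $X$ and $Y$ are integrable, and $X^k\le_{dcx}Y^k$ for all $k$, then $X\le_{dcx}Y$.

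**Infinite expectations.** The orders are sometimes defined by allowing infinite expectations. The same proof works under that convention. The lower bound $g\ge g(0)$ shows that all the expectations exist in $(-\infty,\infty]$, and the convergence in (4) still holds.

**Test functions on the orthant.** One may instead use continuous test functions defined only on the closed orthant, such as $-\sqrt{x}$, in both the hypothesis and the conclusion. In case (b), replace $a\cdot x$ by $\sum_i\psi_i(x_i)$, where

$$
\psi_i(t)=f(\min(t,1)e_i)+\big(f(e_i)-f(0)\big)(t-1)^+ .
$$

The increments of $\psi_i$ are at most those of $t\mapsto f(te_i)$, so $g$ is again increasing. Each $\psi_i$ is continuous and grows at most linearly, so dominated convergence allows it to be added back.

## 4. The principle (C) is false

**Proposition.** *There are random vectors $Y^k$ and $Y$ in $\mathbb R_+^2$, all with mean $(1,1)$, such that $Y^k\to Y$ in distribution and $(1,1)\le_{dcx}Y^k$ for every $k$, but $(1,1)\not\le_{dcx}Y$.*

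*Proof.* Let $f$ be dcx and let $t>0$. Convexity in the first variable, and then in the second, gives

$$
f(t,t)\le\tfrac12f(0,t)+\tfrac12f(2t,t)\le\tfrac12f(0,t)+\tfrac14f(2t,0)+\tfrac14f(2t,2t). \tag{5}
$$

Apply this successively with $t=1,2,\dots,2^{k-1}$. We obtain $f(1,1)\le\mathbf Ef(Y^k)$, where $Y^k$ has the finitely supported law

$$
4^{-k}\delta_{(2^k,2^k)}+\sum_{l=0}^{k-1}4^{-l}\Big(\tfrac12\delta_{(0,2^l)}+\tfrac14\delta_{(2^{l+1},0)}\Big).
$$

Thus $(1,1)\le_{dcx}Y^k$. These laws converge in total variation to the probability law

$$
\sum_{l=0}^{\infty}4^{-l}\Big(\tfrac12\delta_{(0,2^l)}+\tfrac14\delta_{(2^{l+1},0)}\Big),
$$

which we take as the law of $Y$. Each coordinate of $Y^k$ has mean $2^{-k}+\sum_{l<k}2^{-l-1}=1$, and each coordinate of $Y$ has mean $\sum_{l\ge0}2^{-l-1}=1$.

The function $F(x)=x_1x_2$ is dcx, because for $p,x,y,q$ as in (1),

$$
F(p)+F(q)-F(x)-F(y)=(x_1-p_1)(y_2-p_2)+(x_2-p_2)(y_1-p_1)\ge0 .
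$$

But $Y$ lies on the coordinate axes, so $\mathbf EF(Y)=0<1=F(1,1)$. ∎

Taking $X^k=X=(1,1)$ contradicts (C).

The example also shows why the usual treatment of the convex order, which approximates test functions from below by Lipschitz ones, does not carry over. Such an approximation is asserted for dcx functions in [3, Lemma 3.7 of the arXiv version], citing [5, Theorem 3.12.7]. However, suppose that $f$ is dcx, grows at most linearly, and satisfies $f\le F$ on $\mathbb R_+^2$. Then $f\le0$ on the two positive half-axes, and iterating (5) gives

$$
f(1,1)\le4^{-k}f(2^k,2^k)\longrightarrow0 .
$$

No sequence of such functions can converge to $F$ at $(1,1)$.

The proof in Section 3 avoids this obstruction by using two facts that (C) discards: the approximating vectors are non-negative, and they increase to their limit. The principle (C) is also invoked elsewhere in [1]; those other uses are not examined here.
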